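# Limit theorems for free multiplicative convolutions of arbitrary arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give necessary and sufficient conditions for the weak convergence of products of free positive or unitary random variables in a triangular array which need not be infinitesimal. On the half-line the products may also be normalized by arbitrary powers. This extends the limit theorems of Bercovici and Wang. The main estimate bounds the Kolmogorov distance between the logarithm of a free multiplicative convolution and the free additive convolution of the logarithms. It has optimal order, requires no moments, and is uniform in the number of factors.

## 1. Introduction

Consider probability measures $\{\nu_{nk}:n\ge1,\ 1\le k\le k_n\}$ on $\mathbb R_+=(0,\infty)$, constants $\alpha_n>0$, and the free multiplicative convolutions
$$\nu_n=\nu_{n1}\boxtimes\cdots\boxtimes\nu_{nk_n}\boxtimes\delta_{\alpha_n}.\tag{1.1}$$
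The array is *infinitesimal* if $\nu_{nk}\to\delta_1$ weakly, uniformly in $k$. We write $\log\nu$, $\nu^\beta$ and $e^\mu$ for the images of measures under the indicated maps. For sums of independent variables, the general limit problem allows arbitrary summands and arbitrary affine normalizations. Its analogue for $\boxtimes$ is to decide when $\nu_n^{\beta_n}$ converges, for an arbitrary array and arbitrary $\beta_n>0$.

For infinitesimal arrays and $\beta_n=1$, this was done by Bercovici and Pata [9] when the rows are identically distributed. Bercovici and Wang [12] and Chistyakov and Götze [16] treated general infinitesimal arrays, on $\mathbb R_+$ and on the unit circle $\mathbb T$. The limits are then infinitely divisible [6]. Later work gave convergence of densities [2, 7] and rates in the central limit theorem [4]. Outside this setting, Kargin [18] characterized the convergence to Haar measure of partial products of a sequence of free unitaries. Tucci [20] and Haagerup and Möller [17] found the limit of $(\nu^{\boxtimes n})^{1/n}$. Arizmendi and Hasebe [3] obtained limits with $\beta_n\to\infty$ for several classes of convolution semigroups.

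Here we remove both restrictions on the half-line, and infinitesimality on the circle. The criterion of [12] asks for the convergence of certain constants $\gamma_n$ and finite measures $\sigma_n$. With a suitable centering, it remains valid whenever, for each $j$, the $j$th most dispersed factor has a limit (Theorems 3.2 and 4.2). Infinitesimal arrays are the case in which all these limits are $\delta_1$. Criteria with no hypothesis on the array follow (Theorem 3.3 and Corollary 4.3).

Powers require a different argument. For a probability measure $\mu$ on $\mathbb R$, put
$$d(\mu)=\min_{a\in\mathbb R}\int\min\{1,(x-a)^2\}\,d\mu(x),$$
and let $\Delta$ denote the Kolmogorov distance. We prove that, with an absolute constant $C$,
$$\Delta\big(\log(e^{\mu_1}\boxtimes\cdots\boxtimes e^{\mu_N}),\ \mu_1\boxplus\cdots\boxplus\mu_N\big)\le CD,\qquad D=\sum_{k=1}^N d(\mu_k).\tag{1.2}$$
A second, elementary approximation has error at most $10/D$. Both orders are optimal (Theorem 3.5), and (1.2) has a counterpart on $\mathbb T$ (Theorem 4.5). As noted in [12], the logarithm does not reduce the free multiplicative problem to the additive one when $\beta_n=1$. We deduce from (1.2) that it does so, for every array, as soon as $\beta_n\to\infty$. When $\beta_n\to0$, the limits are governed by addition of quantile functions (Theorem 3.6).

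Separating the large terms of a row from the small ones is an idea from the classical theory; see [22]. Our treatment of the small terms adapts the linearization of [9, 12]. The connection between $S$-transforms and quantiles comes from [17]. Anshelevich and Arizmendi [1] showed that wrapping carries $\boxplus$ exactly to $\boxtimes$ on a special class of measures, whereas Theorem 4.5 is an approximate statement for all measures. The proof of (1.2) interpolates between the two convolutions and estimates the derivative by subordination.

Section 2 contains the transforms and the lemmas common to both settings. The half-line is treated in Section 3 and the circle in Section 4.

## 2. Preliminaries

Let $\mathcal M_+$ and $\mathcal M_{\mathbb T}$ be the sets of probability measures on $\mathbb R_+$ and $\mathbb T$. Let $\mathcal M_{\mathbb T}^\times\subset\mathcal M_{\mathbb T}$ consist of those with nonzero first moment. Convergence of measures is weak convergence, and $\|\sigma\|$ is the total mass of $\sigma$. The constants $C$ and those in $O(\cdot)$ are absolute unless a dependence is indicated. Put
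$$\psi_\nu(w)=\int\frac{w\zeta}{1-w\zeta}\,d\nu(\zeta),\quad \eta_\nu=\frac{\psi_\nu}{1+\psi_\nu},\quad S_\nu(u)=\frac{1+u}{u}\psi_\nu^{-1}(u),\quad \Sigma_\nu(z)=\frac{\eta_\nu^{-1}(z)}z.$$
For $\nu\in\mathcal M_+$, the function $S_\nu$ is defined on $(-1,0)$. Both $S_\nu$ and $\Sigma_\nu$ are analytic near zero if $\nu\in\mathcal M_+$ has compact support or $\nu\in\mathcal M_{\mathbb T}^\times$. They determine $\nu$ and turn $\boxtimes$ into multiplication [21, 11]. We use the following known results.

**Theorem 2.1.**

1. [10] *A sequence in $\mathcal M_{\mathbb T}^\times$ converges in $\mathcal M_{\mathbb T}^\times$ if and only if its $\Sigma$-transforms converge uniformly on a common neighborhood of zero. They then converge to the $\Sigma$-transform of the limit.*
2. [11, §4] *We have $\Delta(\mu_1\boxplus\mu_2,\mu_1'\boxplus\mu_2')\le\Delta(\mu_1,\mu_1')+\Delta(\mu_2,\mu_2')$, and likewise for $\boxtimes$ on $\mathcal M_+$.*
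3. [13, 5] *Let $\nu=\tau_1\boxtimes\cdots\boxtimes\tau_N$. Suppose that all $\tau_k\in\mathcal M_+$ and $\mathcal D=\mathbb C\setminus[0,\infty)$, or that all $\tau_k\in\mathcal M_{\mathbb T}^\times$ and $\mathcal D$ is the unit disk. There are analytic maps $\Omega_k:\mathcal D\to\mathcal D$ with*
$$\eta_\nu=\eta_{\tau_k}\circ\Omega_k,\qquad \prod_k\Omega_k(w)=w\,\eta_\nu(w)^{N-1}.\tag{2.1}$$
*In the first case, $\eta_\nu$ and $\Omega_k$ preserve $(-\infty,0)$ and each half-plane $\mathbb C^\pm$. In the second, they are self-maps of the disk fixing zero.*
4. [13, 5, 15] *Let $1/f=\int(i-x)^{-1}d(\mu_1\boxplus\cdots\boxplus\mu_N)(x)$. There are numbers $\omega_k$ with $\Im\omega_k\ge1$, $\int(\omega_k-x)^{-1}d\mu_k(x)=1/f$ and $\sum_k(f-\omega_k)=f-i$.*

Given $\nu\in\mathcal M_+$, let $X$ have law $\log\nu$ and define
$$H_\nu(x)=\mathbb E\tanh\frac{x-X}2,\qquad \ell(\theta)=\log\frac{1+\theta}{1-\theta},\qquad \Lambda_\nu(\theta)=H_\nu^{-1}(\theta)-\ell(\theta),\quad |\theta|<1.$$
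Then $(1+H_\nu)/2$ is the distribution function of $X+L$, where $L$ is a standard logistic variable independent of $X$. Hence $X+L$ has quantile function $u\mapsto(\ell+\Lambda_\nu)(2u-1)$.

**Lemma 2.2.**

1. *$\Lambda_\nu(\theta)=-\log S_\nu((\theta-1)/2)$. In particular, $\Lambda_{\nu\boxtimes\tau}=\Lambda_\nu+\Lambda_\tau$.*
2. *$\Lambda_\nu'\ge d(\log\nu)/10$ on $(-1,1)$.*
3. *A family in $\mathcal M_+$ is tight if and only if its functions $\Lambda_\nu$ are pointwise bounded. A sequence converges in $\mathcal M_+$ if and only if these functions have a finite pointwise limit, which is then the function $\Lambda$ of the limit measure.*

*Proof.* Part (1) follows from $\psi_\nu(-e^{-x})=(H_\nu(x)-1)/2$.

For (2), put $x=H_\nu^{-1}(\theta)$, $P=\tanh\frac{x-X}2$ and $Z=\tanh\frac{X-\Lambda_\nu(\theta)}2$. Then $\mathbb EP=\theta$ and $P-\theta=-(1-\theta^2)Z/(1-\theta Z)$. Since $H_\nu'(x)=(1-\mathbb EP^2)/2$,
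$$\Lambda_\nu'(\theta)=\frac2{1-\theta^2-\operatorname{Var}P}-\frac2{1-\theta^2}\ge\frac{2\operatorname{Var}P}{(1-\theta^2)^2}\ge\frac12\mathbb EZ^2.$$
Now use $\tanh^2(y/2)\ge\min\{1,y^2\}/5$.

For (3), the variables $X$ are tight exactly when the variables $X+L$ are, that is, when their quantile functions are pointwise bounded. Weak convergence implies pointwise convergence of $H_\nu$, and hence of $H_\nu^{-1}$. The converse follows from tightness, because $\Lambda_\nu$ determines $\nu$. ∎

By the Lévy–Hinčin formula [10, 11], the $\boxtimes$-infinitely divisible measures in $\mathcal M_+$ correspond bijectively to the functions
$$\Lambda^{\gamma,\sigma}(\theta)=\gamma+\int_{[-1,1]}\frac{2\theta}{1-\theta s}\,d\sigma(s),$$
where $\gamma\in\mathbb R$ and $\sigma$ is a finite positive measure. Indeed, the substitutions $z=\frac{\theta-1}{\theta+1}$ and $s=\frac{1-t}{1+t}$ change the usual kernel $-\frac{1+tz}{z-t}$ into $s+\frac{\theta(1+s^2)}{1-\theta s}$. The infinitely divisible measures in $\mathcal M_{\mathbb T}^\times$ correspond to
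$$\Sigma(z)=\exp(-i\gamma+f_\sigma(z)),\qquad f_\sigma(z)=\int_{\mathbb T}\frac{1+\zeta z}{1-\zeta z}\,d\sigma(\zeta).$$
In both settings we denote the measure by $\nu_\boxtimes^{\gamma,\sigma}$. It determines $\sigma$ and $\gamma$, the latter modulo $2\pi$ on $\mathbb T$.

**Lemma 2.3.** *If $\mu_{n1}\boxplus\cdots\boxplus\mu_{nk_n}\to\delta_0$, then $\sum_kd(\mu_{nk})\to0$.*

*Proof.* Apply Theorem 2.1(4) to the $n$th row. Let $X_k$ have law $\mu_{nk}$, and put $Z_k=X_k+f-\omega_k$. Then
$$\frac{d(\mu_{nk})}{(1+|f|)^2}\le\mathbb E\left|\frac{Z_k}{f-Z_k}\right|^2=\mathbb E\left|\frac f{\omega_k-X_k}-1\right|^2=\frac{\Im f}{\Im\omega_k}-1\le\Im(f-\omega_k).$$
Thus $\sum_kd(\mu_{nk})\le(1+|f|)^2(\Im f-1)$, and $f\to i$ as $n\to\infty$. ∎

The last two lemmas of this section serve for $\mathbb R_+$ when $\epsilon=1$, and for $\mathbb T$ when $\epsilon=-i$. Let $X_1,\dots,X_N$ be real random variables with
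$$|X_k|\le1,\qquad \mathbb EX_k=0,\qquad v_k=\mathbb EX_k^2,\qquad v=\sum_kv_k.\tag{2.2}$$
Let $\lambda$ be the free additive convolution of their laws, and let $\nu$ be the free multiplicative convolution of the laws of $e^{\epsilon X_k}$. Put
$$\kappa(u)=\frac\epsilon2\,\frac{1+u}{1-u},\qquad h(a)=a\,\kappa(e^{-\epsilon a})=\frac{\epsilon a}2\coth\frac{\epsilon a}2.$$
For $0<\Im z<\pi$, evaluate $\eta=\eta_\nu$ and $\Omega_k$ at $w=e^{-\epsilon z}$, and define
$$\mathcal E(z)=z\,\kappa(\eta)-\sum_k\mathbb E\big[X_k\,\kappa(\Omega_ke^{\epsilon X_k})\big].$$
Let $\mathcal E_t$ be the same function for the variables $tX_k$, where $0<t\le1$. Subordination gives
$$\mathbb E\,\kappa(\Omega_ke^{\epsilon X_k})=\epsilon\big(\tfrac12+\psi_\nu(w)\big)=\kappa(\eta).\tag{2.3}$$

**Lemma 2.4.** *For $0<\Im z<\pi$, with principal arguments,*
$$\int\arg(1-e^{-\epsilon z}\zeta)\,d\nu(\zeta)+\frac{\Im(\epsilon z)}2-\int\arg(\epsilon(z-y))\,d\lambda(y)=\lim_{a\downarrow0}\int_a^1\Im\mathcal E_t(tz)\,\frac{dt}t.$$

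*Proof.* Take free selfadjoint operators $x_k$ with the laws of $X_k$. The free multiplicative convolution $\nu^{(t)}$ of the laws of $e^{\epsilon tX_k}$ is the distribution of
$$W_t=e^{tx_1/2}\cdots e^{tx_{N-1}/2}e^{tx_N}e^{tx_{N-1}/2}\cdots e^{tx_1/2}\quad\text{or}\quad W_t=e^{-itx_1}\cdots e^{-itx_N},$$
respectively. By the holomorphic functional calculus,
$$A(t,w)=\int\log(1-w\zeta)\,d\nu^{(t)}(\zeta)$$
is smooth in $(t,w)$, and analytic in $w$ on $\mathcal D$ and near zero. Define $A_k(t,w)=\mathbb E\log(1-we^{\epsilon tX_k})$.

Let $\chi(t,\cdot)$ be the inverse near zero of $\psi=\psi_{\nu^{(t)}}=-w\,\partial_wA$. Differentiating $\psi(t,\chi(t,u))=u$ gives
$$\frac d{du}\,(\partial_tA)(t,\chi(t,u))=-\frac{\partial_t\psi\;\partial_u\chi}{\chi}=\frac{\partial_t\chi}\chi=\frac{\partial_tS_{\nu^{(t)}}(u)}{S_{\nu^{(t)}}(u)}.$$
The same calculation applies to each $A_k$. The right side is additive over the factors, and $\partial_tA(t,0)=0$. Integrating in $u$ and substituting $u=\psi(t,w)$, we obtain
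$$(\partial_tA)(t,w)=\sum_k(\partial_tA_k)(t,\Omega_k^{(t)}(w)),$$
where $\Omega_k^{(t)}$ are the subordination functions of $\nu^{(t)}$. This holds for small negative $w$, and therefore throughout $\mathcal D$. Since $\mathbb EX_k=0$, it follows that
$$t\,\frac d{dt}\Big[A(t,e^{-\epsilon tz})+\frac{\epsilon tz}2\Big]=\mathcal E_t(tz).$$

As $t\downarrow0$, the operator $t^{-1}(1-e^{-\epsilon tz}W_t)$ tends in norm to $\epsilon(z-\sum x_k)$, whose spectrum avoids $(-\infty,0]$. Hence the imaginary part of the bracket tends to $\int\arg(\epsilon(z-y))\,d\lambda(y)$. Integration in $t$ proves the lemma. ∎

**Lemma 2.5.** *Suppose that $\eta=e^{-\epsilon F}$, $\Omega_k=e^{-\epsilon\omega_k}$, $\omega_k=F+\phi_k$ and $z=F+\sum_k\phi_k$. Suppose also that $z$, $F$, $\omega_k$ and all values of $\omega_k-X_k$ lie in a convex set on which $h$ is analytic and $|h'|,|h''|\le M$. Then, with $\Phi=\sum_{k\ge2}|\phi_k|$,*
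$$|\mathcal E(z)-h(z)|\le M\big(v+\Phi^2+2\min\{1,|\phi_1|\}\,\Phi\big).$$

*Proof.* We have $z=\sum\omega_k-(N-1)F$, so (2.3) gives
$$\mathcal E(z)=\sum_k\mathbb E\,h(\omega_k-X_k)-(N-1)h(F).$$
Replacing each expectation by $h(\omega_k)$ costs at most $Mv/2$ in total. Put $\phi=\sum_{k\ge2}\phi_k=z-\omega_1$. By Taylor's formula, $\sum_{k\ge2}(h(\omega_k)-h(F))$ is within $M\Phi^2/2$ of $h'(F)\phi$, and $h(z)-h(\omega_1)$ is within $M\Phi^2/2$ of $h'(\omega_1)\phi$. Finally, $|h'(F)-h'(\omega_1)|\le M\min\{2,|\phi_1|\}$. ∎

## 3. Free Multiplicative Convolution on $\mathbb R_+$

For $\nu\in\mathcal M_+$ and $X$ with law $\log\nu$, put $c(\nu)=\Lambda_\nu(0)$. This is the unique number for which $Z=\tanh\frac{X-c(\nu)}2$ has mean zero. Let $\nu^\circ$ be the law of $e^{X-c(\nu)}$. Define a measure $\sigma_\nu$ on $[-1,1]$ and a function $M_\nu$ by
$$\int g\,d\sigma_\nu=\mathbb E[Z^2g(Z)],\qquad M_\nu(w)=\int\frac{d\sigma_\nu(s)}{1-ws}.$$
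These objects depend continuously on $\nu$, and $\|\sigma_\nu\|<1$. Also $\|\sigma_\nu\|=\operatorname{Var}Z\le4d(\log\nu)$, because $|Z-\tanh\frac{a-c(\nu)}2|\le2\min\{1,|X-a|\}$ for every $a$.

**Lemma 3.1.** *Put $R_\nu=\Lambda_\nu-\Lambda^{c(\nu),\sigma_\nu}$. If $\|\sigma_\nu\|\le(1-|\theta|)/4$, then $|R_\nu(\theta)|\le C_\theta\|\sigma_\nu\|^2$. Moreover, for every $\nu\in\mathcal M_+$ and small $\theta$,*
$$\Lambda_\nu(\theta)=c(\nu)+2\sum_{p\ge0}K_p(\nu)\theta^{p+1},$$
*where $K_p(\nu)$ is the coefficient of $w^p$ in*
$$\frac{\big(1-(1-w^2)M_\nu(w)\big)^{-p-1}-1}{(p+1)(1-w^2)}.$$

*Proof.* We may assume $c(\nu)=0$. With $w=\tanh(H_\nu^{-1}(\theta)/2)$, we have
$$\theta=\mathbb E\frac{w-Z}{1-wZ}=w-w(1-w^2)M_\nu(w),\qquad\Lambda_\nu(\theta)=\ell(w)-\ell(\theta).\tag{3.1}$$
Thus $|w-\theta|\le2\|\sigma_\nu\|$, and the hypothesis gives $|w|\le(1+|\theta|)/2$. Up to errors $O_\theta(\|\sigma_\nu\|^2)$, the number $\Lambda_\nu(\theta)$ equals $\ell'(w)(w-\theta)=2wM_\nu(w)$, and this equals $2\theta M_\nu(\theta)$. The series follows from (3.1) by Lagrange inversion. ∎

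Each $K_p(\nu)$ is a rational function of finitely many moments of $\sigma_\nu$, with linear part $\int s^p\,d\sigma_\nu$. For example, $K_0(\nu)=\|\sigma_\nu\|/(1-\|\sigma_\nu\|)$.

Fix an arbitrary array in $\mathcal M_+$, define $\nu_n$ by (1.1), and put
$$\gamma_n=\log\alpha_n+\sum_kc(\nu_{nk}),\qquad\sigma_n=\sum_k\sigma_{\nu_{nk}},\qquad D_n=\sum_kd(\log\nu_{nk}).$$
By Lemma 2.2,
$$\Lambda_{\nu_n}(0)=\gamma_n,\qquad\Lambda_{\nu_n}'\ge D_n/10\ge\|\sigma_n\|/40.\tag{3.2}$$
Arrange each row so that $\|\sigma_{\nu_{nk}}\|$ is nonincreasing in $k$, and set $\nu_{nk}=\delta_1$ for $k>k_n$. We say that the array has *profile* $(\tau_j)_{j\ge1}$ if $\nu_{nj}^\circ\to\tau_j\in\mathcal M_+$ for every $j$.

**Theorem 3.2.** *For an array with profile $(\tau_j)$, the following are equivalent:*

1. *$\nu_n$ converges in $\mathcal M_+$.*
2. *$\gamma_n$ converges to a real number $\gamma$, and $\sigma_n$ converges on $[-1,1]$ to a finite measure $\sigma$.*

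*In this case $\sigma'=\sigma-\sum_j\sigma_{\tau_j}$ is a positive measure, the infinite convolution below converges, and the limit of $\nu_n$ is*
$$\nu_\boxtimes^{\gamma,\sigma'}\boxtimes\tau_1\boxtimes\tau_2\boxtimes\cdots.\tag{3.3}$$

*Proof.* Under either assertion we have $\|\sigma_n\|\le B$ for some $B$; in case (1) this follows from (3.2). Hence $\|\sigma_{\nu_{nk}}\|\le B/k$. Fix $\theta$. Lemma 3.1 gives $|R_{\nu_{nk}}(\theta)|\le C_\theta B^2/k^2$ for all large $k$, uniformly in $n$. For each fixed $k$, we have $R_{\nu_{nk}}(\theta)=R_{\nu_{nk}^\circ}(\theta)\to R_{\tau_k}(\theta)$. By dominated convergence,
$$\Lambda_{\nu_n}(\theta)-\Lambda^{\gamma_n,\sigma_n}(\theta)\longrightarrow\sum_jR_{\tau_j}(\theta).\tag{3.4}$$
Thus (1) is equivalent to pointwise convergence of $\Lambda^{\gamma_n,\sigma_n}$. This is equivalent to (2), since $\{\sigma_n\}$ is relatively compact and $\Lambda^{\gamma,\sigma}$ determines $(\gamma,\sigma)$.

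Passing to the limit in $\sigma_n\ge\sum_{j\le J}\sigma_{\nu_{nj}}$ shows that $\sigma'\ge0$. Since $c(\tau_j)=0$, (3.4) identifies the limit of $\Lambda_{\nu_n}$ as the convergent series $\Lambda^{\gamma,\sigma'}+\sum_j\Lambda_{\tau_j}$. Lemma 2.2 now gives (3.3). ∎

An infinitesimal array has $\tau_j=\delta_1$ for all $j$. That case is [12, Theorem 3.3], up to the choice of centering and coordinates.

Without a profile, both implications can fail. Take $\nu=\nu_\boxtimes^{0,\sigma}$ with $\sigma\ne0$. Then $K_0(\nu)=\|\sigma\|$, so $\sigma_\nu\ne\sigma$. Let the odd rows consist of $\nu$ alone, and take $\alpha_n=1$. If the even rows consist of $n$ copies of $\nu_\boxtimes^{0,\sigma/n}$, then (1) holds and (2) fails. If they consist of $n$ copies of $\nu_\boxtimes^{0,\sigma_\nu/n}$, then (2) holds and (1) fails. The criterion for all arrays is as follows.

**Theorem 3.3.** *For an arbitrary array and any $\nu\in\mathcal M_+$, the following are equivalent:*

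1. *$\nu_n\to\nu$.*
2. *The family $\{\nu_{nk}^\circ\}$ is tight, and the sequences $\gamma_n$ and $\|\sigma_n\|$ are bounded. Moreover, (3.3) equals $\nu$ for every subsequence which has a profile and along which $\gamma_n$ and $\sigma_n$ converge.*
3. *$\gamma_n\to c(\nu)$, and $\sum_kK_p(\nu_{nk})\to K_p(\nu)$ for every $p\ge0$.*

*Proof.* Assume (1). The boundedness in (2) follows from (3.2). Each $\Lambda_{\nu_{nk}^\circ}$ is nondecreasing and vanishes at zero, so
$$|\Lambda_{\nu_{nk}^\circ}(\theta)|\le|\Lambda_{\nu_n}(\theta)-\gamma_n|.$$
This gives tightness, and Theorem 3.2 gives the rest of (2). Conversely, assume (2). By a diagonal argument, every subsequence has a further subsequence with a profile and with convergent $\gamma_n$ and $\sigma_n$. Along it, $\nu_n\to\nu$ by Theorem 3.2. Hence (1) holds.

Next, $\gamma_n=c(\nu_n)$ and $\sum_kK_p(\nu_{nk})=K_p(\nu_n)$, so (1) implies (3) by continuity. Under (3), the Taylor coefficients of the function $w(\theta)$ in (3.1) for $\nu_n$ converge to those for $\nu$. Since $w'(0)=1+K_0\ge1$, the coefficients of the inverse series converge too. By (3.1), all moments of $\sigma_{\nu_n}$ converge to those of $\sigma_\nu$. The bounded centered variables $Z$ therefore converge in moments, and hence in law. Together with $c(\nu_n)\to c(\nu)$, this gives (1). ∎

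We now turn to powers. The next lemma is the main estimate.

**Lemma 3.4.** *Assume (2.2), $\epsilon=1$ and $v\le1$. Then $|\Im\mathcal E(z)|\le C(v+\Im z)$ for $0<\Im z<\pi$.*

*Proof.* The numbers $w=e^{-z}$, $\eta$ and $\Omega_k$ lie in $\mathbb C^-$. Thus $F=-\log\eta$ and $\omega_k=-\log\Omega_k$ have imaginary parts in $(0,\pi)$. Put $\phi_k=\omega_k-F$. By (2.1), the identity
$$\sum_k\log(-\Omega_k)=\log(-w)+(N-1)\log(-\eta)$$
holds on $(-\infty,0)$, and hence on $\mathcal D$. It gives $z=F+\sum\phi_k$.

We first bound a single $\phi_k$. Let $T=e^{X_k}$ and
$$b(\zeta)=\frac{\mathbb E[T/(\zeta-T)]}{\mathbb E[1/(\zeta-T)]}=\zeta-\frac1{\mathbb E[1/(\zeta-T)]}.$$
Then $\phi_k=\log b(e^{\omega_k})$. The function $b$ is analytic off $[e^{-1},e]$, including at infinity, and positive at the real points of this domain. It is constant or maps $\mathbb C^+$ into $\mathbb C^-$. The Nevanlinna representation therefore gives a finite positive measure $\xi$ with
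$$\log b(\zeta)=\log\mathbb ET+\int_{[-1,1]}\frac{e^x}{\zeta-e^x}\,d\xi(x).$$
Setting $\zeta=0$ yields $\|\xi\|=\log\mathbb ET+\log\mathbb ET^{-1}$. With $g(a)=\frac12\coth\frac a2$, we obtain
$$\phi_k=a_k+\int g(\omega_k-x)\,d\xi(x),\qquad a_k=\tfrac12\big(\log\mathbb ET-\log\mathbb ET^{-1}\big).$$
Since $1\le\mathbb ET^{\pm1}\le1+v_k$, we have $|a_k|+\|\xi\|/2\le v_k$. For $0<\Im a<\pi$, direct calculation gives $\Im g(a)<0$ and
$$|g(a)|^2=\frac14+\cot(\Im a)\,|\Im g(a)|\le\frac14+\frac{|\Im g(a)|}{\Im a}.$$
Put $y_k=-\Im\phi_k\ge0$ and $q_k=y_k/\Im\omega_k$. The Cauchy–Schwarz inequality yields
$$|\phi_k|\le v_k+\sqrt{2v_kq_k}.\tag{3.5}$$

For the given $z$, number the factors so that $y_1$ is the largest $y_k$. Put $y=\sum_{k\ge2}y_k$ and $q=\sum_{k\ge2}q_k$. We have $\Im F=\Im z+y_1+y$ and $\Im\omega_k=\Im F-y_k$. Thus $\Im\omega_1>y$, while $\Im\omega_k\ge\Im F/2$ for $k\ge2$. Consequently
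$$q\le\frac{2y}{\Im F}\le2,\qquad q_1q\le\frac{y_1}{\Im\omega_1}\cdot\frac{2y}{\Im F}\le2.$$
By (3.5), $\Phi\le v+\sqrt{2vq}\le3\sqrt v$, and
$$\min\{1,|\phi_1|\}\,\Phi\le v+\big(v+\sqrt{2vq_1}\big)\sqrt{2vq}\le6v.$$
The first two derivatives of $h(a)=\frac a2\coth\frac a2$ are bounded on the strip $0\le\Im a\le\pi$. Lemma 2.5 gives $\mathcal E(z)=h(z)+O(v)$. Since $h$ is real on $\mathbb R$, we also have $|\Im h(z)|\le C\Im z$. ∎

**Theorem 3.5.** *Let $\mu_1,\dots,\mu_N$ be probability measures on $\mathbb R$. Put $D=\sum_kd(\mu_k)$ and $\rho=\log(e^{\mu_1}\boxtimes\cdots\boxtimes e^{\mu_N})$. Let $\rho^*$ be the law of $\ell(\Theta)+\sum_k\Lambda_{e^{\mu_k}}(\Theta)$, where $\Theta$ is uniform on $(-1,1)$. Then*
$$\Delta(\rho,\mu_1\boxplus\cdots\boxplus\mu_N)\le CD,\qquad\Delta(\rho,\rho^*)\le\frac{10}D.$$
*The first order is optimal as $D\to0$, and the second as $D\to\infty$.*

*Proof.* Let $X_k$ have law $\mu_k$. Suppose first that (2.2) holds with $v\le1$. Lemma 3.4 gives $|\Im\mathcal E_t(tz)|\le C(t^2v+t\Im z)$. By Lemma 2.4,
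$$\left|\int\arg(1-e^{y-z})\,d\rho(y)-\int\arg(z-y)\,d\lambda(y)\right|\le C(v+\Im z).$$
Let $z$ tend to a real point $x$ which is not an atom of $\rho$ or $\lambda$. The integrals tend to $\pi\rho((x,\infty))$ and $\pi\lambda((x,\infty))$. Hence $\Delta(\rho,\lambda)\le Cv$.

In general we may assume $D\le1$, and we truncate by means of Theorem 2.1(2), as is done for sums in [19]. Let $a_k$ attain the minimum defining $d(\mu_k)$, and let $0<r\le1$. Put $X_k'=X_k$ if $|X_k-a_k|\le r/2$, and $X_k'=a_k$ otherwise. Then
$$\sum_k\mathbb P(X_k'\ne X_k)\le\frac{4D}{r^2},\qquad\sum_k\operatorname{Var}X_k'\le D,\qquad|X_k'-\mathbb EX_k'|\le r.\tag{3.6}$$
Take $r=1$. The truncation moves each of the two convolutions by at most $4D$ in the distance $\Delta$. Centering the $X_k'$ translates both measures by the same amount. The first inequality follows from the case already proved.

For the second, let $X$ have law $\rho$, and put $H=H_{e^\rho}$ and $P=\tanh\frac{x-X}2$. The distribution function of $\rho^*$ is $(1+H)/2$, and
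$$\left|1_{\{X\le x\}}-\frac{1+P}2\right|=\frac{1-|P|}2\le\frac{1-P^2}2.$$
Taking expectations gives $\Delta(\rho,\rho^*)\le\sup H'$. By Lemma 2.2, $(H^{-1})'\ge D/10$, so $\sup H'\le10/D$.

To prove optimality, first take $\mu_1=\mu_2=(\delta_{-a}+\delta_a)/2$ with $a$ small, so that $D=2a^2$. Two free symmetries $s_1,s_2$ of trace zero decompose into $2\times2$ blocks with $s_1s_2+s_2s_1=2\cos2\varphi$, where $\varphi$ is uniform on $(0,\pi)$. In a block, $e^{as_1}e^{as_2}$ has determinant one and half-trace $1+2\sinh^2a\cos^2\varphi$. Thus $\mu_1\boxplus\mu_2$ and $\rho$ are the laws of
$$2a\cos\varphi\qquad\text{and}\qquad2\operatorname{arsinh}(\sinh a\cos\varphi).$$
At the point $a$, their distribution functions differ by $(1+o(1))a^2/(8\sqrt3\,\pi)$.

Next let each $e^{\mu_k}$ be the free Poisson law with $S(u)=1/(1+u)$, so that $D$ is a fixed positive multiple of $N$. The moments of $e^\rho$ are the Fuss–Catalan numbers
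$$\frac1{Np+1}\binom{(N+1)p}p\le(e(N+1))^p.$$
Hence $e^\rho$ has no mass above $e(N+1)$. On the other hand, $e^{\rho^*}$ is the law of $U^{N+1}/(1-U)$, with $U$ uniform on $(0,1)$. This variable exceeds $3(N+1)$ when $1-U<1/(4N+4)$. Therefore $\Delta(\rho,\rho^*)\ge1/(4N+4)$. ∎

Let $\beta_n>0$ and $\rho_n=\log\nu_n^{\beta_n}$. By passing to subsequences, it suffices to consider powers with a limit in $[0,\infty]$. A limit in $(0,\infty)$ is covered by Theorem 3.3, and the next theorem covers the other two cases.

**Theorem 3.6.** *Consider an arbitrary array in $\mathcal M_+$, and a probability measure $\mu$ on $\mathbb R$ with quantile function $Q$.*

1. *If $\beta_n\to\infty$, then $\rho_n\to\mu$ if and only if*
$$\lambda_n:=\log\nu_{n1}^{\beta_n}\boxplus\cdots\boxplus\log\nu_{nk_n}^{\beta_n}\boxplus\delta_{\beta_n\log\alpha_n}\longrightarrow\mu.$$
*In that case $\Delta(\rho_n,\lambda_n)\le CD_n\to0$.*
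2. *If $\beta_n\to0$, then $\rho_n\to\mu$ if and only if, at every continuity point $u\in(0,1)$ of $Q$,*
$$\beta_n\Big(\log\alpha_n+\sum_k\Lambda_{\nu_{nk}}(2u-1)\Big)\longrightarrow Q(u).$$

*Proof.* (1) If $\rho_n$ converges, then $\nu_n\to\delta_1$. Hence $\Lambda_{\nu_n}\to0$, and (3.2) gives $D_n\to0$. If $\lambda_n$ converges, then its dilation by $1/\beta_n$ tends to $\delta_0$, and Lemma 2.3 gives $D_n\to0$. Since $\Delta$ is invariant under dilations, Theorem 3.5 gives $\Delta(\rho_n,\lambda_n)\le CD_n\to0$ in both cases.

(2) The classical convolution of $\rho_n$ with the law of $\beta_nL$ converges to $\mu$ exactly when $\rho_n$ does. Its quantile function is $\beta_n(\ell+\Lambda_{\nu_n})(2u-1)$, and $\beta_n\ell\to0$ pointwise. Weak convergence is equivalent to convergence of the quantile functions at the continuity points of $Q$. ∎

For $\beta_n=1$, free convergence of an infinitesimal array does not imply classical convergence [9]. This discrepancy disappears for large powers, while small powers lead to a different class of limits.

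**Corollary 3.7.**

1. *Suppose that $\beta_n\to\infty$ and $\{\nu_{nk}^{\beta_n}\}$ is infinitesimal. Then $\nu_n^{\beta_n}$ converges in $\mathcal M_+$ if and only if the same expression formed with classical multiplicative convolution does. The logarithms of the two limits correspond under the Bercovici–Pata bijection.*
2. *Suppose that $\beta_n\to0$ and $\{\nu_{nk}\}$ is infinitesimal. Then $\rho_n$ converges if and only if $\beta_n\gamma_n\to\gamma$ and $\beta_n\sigma_n\to\sigma$ for some $\gamma\in\mathbb R$ and finite measure $\sigma$. The limit is the law of $\Lambda^{\gamma,\sigma}(\Theta)$. The possible limits are exactly the laws whose quantile functions are operator monotone on $(0,1)$.*

*Proof.* For infinitesimal arrays on $\mathbb R$, shifted free and classical additive convolutions converge simultaneously, and their limits correspond under the bijection of [8]; see [15]. Together with Theorem 3.6(1), this proves (1).

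In (2), either condition implies that $\beta_n\gamma_n$ and $\beta_n\|\sigma_n\|$ are bounded, by Theorem 3.6(2) and (3.2). Infinitesimality then gives $\beta_n\sum_k\|\sigma_{\nu_{nk}}\|^2\to0$. By Lemma 3.1,
$$\beta_n\Lambda_{\nu_n}-\Lambda^{\beta_n\gamma_n,\beta_n\sigma_n}\to0$$
pointwise. The equivalence follows by compactness and uniqueness of $(\gamma,\sigma)$.

Every pair $(\gamma,\sigma)$ occurs: divide $\nu_\boxtimes^{\gamma/\beta_n,\sigma/\beta_n}$ into $k_n$ equal factors, with $k_n\beta_n\to\infty$. By Loewner's theorem, the functions $\Lambda^{\gamma,\sigma}$ are exactly the operator monotone functions on $(-1,1)$. ∎

## 4. Free Multiplicative Convolution on $\mathbb T$

Following Cébron [14], we center by the argument of the first moment. If $\nu\in\mathcal M_{\mathbb T}$ has first moment $m$, put $b(\nu)=m/|m|$, with $b(\nu)=1$ when $m=0$. Define
$$d\nu^\circ(\zeta)=d\nu(b(\nu)\zeta),\qquad d\sigma_\nu(\zeta)=(1-\Re\zeta)\,d\nu^\circ(\zeta).$$
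Then $\|\sigma_\nu\|=1-|m|$.

**Lemma 4.1.** *There is an absolute $\delta>0$ such that, if $\|\sigma_\nu\|\le\delta$, then $\Sigma_{\nu^\circ}$ is defined for $|z|\le1/4$, and there*
$$\log\Sigma_{\nu^\circ}(z)=f_{\sigma_\nu}(z)+O(\|\sigma_\nu\|^2).$$

*Proof.* Write $f=f_{\sigma_\nu}$. Since $\int\Im\zeta\,d\nu^\circ=0$, we have $f(w)=\int\frac{(1-\zeta)(1-w)}{1-\zeta w}\,d\nu^\circ(\zeta)$. Consequently
$$\eta_{\nu^\circ}(w)=w\,\frac{1-w-f(w)}{1-w-wf(w)}.$$
For $|w|\le1/2$, both $f$ and $f'$ are $O(\|\sigma_\nu\|)$, so $\eta_{\nu^\circ}(w)=w\big(1-f(w)+O(\|\sigma_\nu\|^2)\big)$. If $\delta$ is small, Rouché's theorem gives a unique solution of $\eta_{\nu^\circ}(w)=z$ in this disk, and $w=z+O(\|\sigma_\nu\|)$. The estimate follows from $\Sigma_{\nu^\circ}(z)=w/\eta_{\nu^\circ}(w)$. ∎

Fix an arbitrary array in $\mathcal M_{\mathbb T}$ and numbers $\alpha_n\in\mathbb T$. Define $\nu_n$ by (1.1), and put
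$$\sigma_n=\sum_k\sigma_{\nu_{nk}},\qquad e^{i\gamma_n}=\alpha_n\prod_kb(\nu_{nk}),\quad\gamma_n\in(-\pi,\pi].$$
Then
$$\int\zeta\,d\nu_n(\zeta)=e^{i\gamma_n}\prod_k(1-\|\sigma_{\nu_{nk}}\|).\tag{4.1}$$
We order the rows and define profiles as in Section 3, now with $\tau_j\in\mathcal M_{\mathbb T}$.

**Theorem 4.2.** *Consider an array with profile $(\tau_j)$. If $e^{i\gamma_n}\to e^{i\gamma}$ and $\sigma_n$ converges to a finite measure $\sigma$, then $\nu_n$ converges to the measure (3.3). Conversely, if $\nu_n$ converges to a measure in $\mathcal M_{\mathbb T}^\times$, then $e^{i\gamma_n}$ and $\sigma_n$ converge.*

*Proof.* For the first assertion, choose $B$ with $\|\sigma_n\|\le B$, and $J$ with $B/J\le\delta$. As before, $\sigma'\ge0$. For $k>J$, the remainder in Lemma 4.1 for $\nu_{nk}$ is at most $CB^2/k^2$, and it converges on $|z|<1/4$ to the remainder for $\tau_k$. By dominated convergence,
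$$\sum_{k>J}\log\Sigma_{\nu_{nk}^\circ}\longrightarrow f_{\sigma'}+\sum_{j>J}\log\Sigma_{\tau_j}$$
uniformly near zero, and the series on the right converges uniformly. Theorem 2.1(1) shows that $\tau_{J+1}\boxtimes\tau_{J+2}\boxtimes\cdots$ converges, and that
$$\nu_{n,J+1}^\circ\boxtimes\nu_{n,J+2}^\circ\boxtimes\cdots\longrightarrow\nu_\boxtimes^{0,\sigma'}\boxtimes\tau_{J+1}\boxtimes\tau_{J+2}\boxtimes\cdots.$$
The operation $\boxtimes$ is jointly continuous on $\mathcal M_{\mathbb T}$. Restoring the first $J$ factors and $\delta_{e^{i\gamma_n}}$ gives (3.3).

For the converse, (4.1) shows that $\|\sigma_n\|$ is bounded. By the first assertion, every cluster point $(e^{i\gamma},\sigma)$ represents the limit as $\nu_\boxtimes^{\gamma,\sigma'}\boxtimes\tau$, with the same $\tau=\tau_1\boxtimes\tau_2\boxtimes\cdots$. The first moment of $\tau$ is nonzero. Dividing by $\Sigma_\tau$ shows that the cluster point is unique. ∎

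**Corollary 4.3.** *For an arbitrary array and any $\nu\in\mathcal M_{\mathbb T}$, the following are equivalent:*

1. *$\nu_n\to\nu$.*
2. *Either $\|\sigma_n\|$ is bounded or $\nu$ is Haar measure. Moreover, (3.3) equals $\nu$ for every subsequence which has a profile and along which $e^{i\gamma_n}$ and $\sigma_n$ converge.*

*Proof.* By compactness and Theorem 4.2, it suffices to show that $\nu_n$ tends to Haar measure along any subsequence with $\|\sigma_n\|\to\infty$; compare [12, 18]. Split each row into two blocks, each contributing at least $\|\sigma_n\|/2-1$ to $\|\sigma_n\|$. By (4.1), the first moments of both block products tend to zero. Every cluster point of $\nu_n$ is therefore the law of a product of two free unitaries of trace zero. By freeness, this law is Haar measure. ∎

It remains to prove the analogue of (1.2). On the circle, $\eta$ can vanish away from the origin, so Lemma 2.5 does not always apply. In the rest of the section, $r=1/100$.

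**Lemma 4.4.** *Assume (2.2), $\epsilon=-i$, $|X_k|\le r$ and $v\le r^2$. Then $|\Im\mathcal E(z)|\le C(v+\Im z)$ whenever $\Im z>0$ and $|z|\le2r$.*

*Proof.* Let $\eta_k$ be the $\eta$-transform of the law of $e^{-iX_k}$, and put $B_k(u)=\eta_k(u)/u$. Then $|B_k|\le1$. The number $m_k=B_k(0)=\mathbb Ee^{-iX_k}$ satisfies $|1-m_k|\le v_k/2$, so $1-|m_k|^2\le v_k$. With $b_k=B_k(\Omega_k)$ and $w=e^{iz}$, the identities (2.1) between analytic functions give
$$\eta=w\prod_jb_j,\qquad\Omega_k=w\prod_{j\ne k}b_j.\tag{4.2}$$
Put $q_k=(1-|b_k|^2)/(1-|\Omega_k|^2)$. The Schwarz–Pick lemma gives $|1-\overline{m_k}\,b_k|^2\le(1-|m_k|^2)q_k$. Hence
$$|1-b_k|\le v_k/2+\sqrt{v_kq_k}.\tag{4.3}$$

Number the factors so that $|b_1|$ is the smallest $|b_k|$, and put
$$y=\sum_{k\ge2}(1-|b_k|^2),\qquad q=\sum_{k\ge2}q_k,\qquad\Phi_0=\sum_{k\ge2}|1-b_k|.$$
For $k\ge2$ we have $|\Omega_k|\le|b_1|\le|b_k|$, and so $|\Omega_k|^2\le|\eta|$. Also $|\eta|\le|\Omega_1|\le e^{-y/2}$ and $1-|b_1|^2\le2(1-|\eta|)$. Using $1-e^{-a}\ge a/(1+a)$, we obtain
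$$q\le\frac y{1-|\eta|}\le2+y,\qquad q_1q\le\frac{2y}{1-|\Omega_1|^2}\le2(1+y).$$
By (4.3), $\Phi_0\le v/2+\sqrt{vq}$. Thus $y\le2\Phi_0\le v+2\sqrt{v(2+y)}$, which forces $y\le1$. It follows that
$$\Phi_0\le2\sqrt v,\qquad|1-b_1|\,\Phi_0\le v+\big(v/2+\sqrt{vq_1}\big)\sqrt{vq}\le4v.\tag{4.4}$$

For $k\ge2$, we can now write $b_k=e^{-i\phi_k}$ with $|\phi_k|\le2|1-b_k|$. Then $\Phi\le2\Phi_0\le4\sqrt v$. Put $\omega_1=z-\sum_{k\ge2}\phi_k$, so that $\Omega_1=e^{i\omega_1}$ and $|\omega_1|\le6r$. The function $h(a)=\frac a2\cot\frac a2$ is analytic on $|a|\le2$ and real on $[-2,2]$. It therefore suffices to prove $\mathcal E(z)=h(z)+O(v)$.

Suppose first that $|1-b_1|\le1/2$. Write $b_1=e^{-i\phi_1}$ with $|\phi_1|\le2|1-b_1|$, and put $F=\omega_1-\phi_1$ and $\omega_k=F+\phi_k$. By (4.2), the hypotheses of Lemma 2.5 hold on the disk $|a|\le2$. By (4.4), $|\phi_1|\Phi\le16v$, and the required estimate follows.

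Suppose now that $|1-b_1|>1/2$. Then $\Phi\le16v$ by (4.4). For $k\ge2$ and real $|x|\le r$, the numbers
$$\eta=b_1e^{i\omega_1},\qquad\Omega_ke^{-ix}=b_1e^{i(\omega_1+\phi_k-x)}$$
lie within $1/4$ of $b_1$, and hence at distance at least $1/4$ from $1$. Thus $\kappa(\eta)=O(1)$, and $x\mapsto\kappa(\Omega_ke^{-ix})$ has derivative $O(1)$ on $[-r,r]$. Since $\mathbb EX_k=0$, the terms with $k\ge2$ in the definition of $\mathcal E$ contribute $O(v)$ in total. Using $z-\omega_1=O(v)$ and (2.3), we conclude that
$$\mathcal E(z)=\mathbb E\,h(\omega_1-X_1)+O(v)=h(z)+O(v).\qquad∎$$

**Theorem 4.5.** *Let $\mu_1,\dots,\mu_N$ be probability measures on $\mathbb R$, and put $\lambda=\mu_1\boxplus\cdots\boxplus\mu_N$ and $D=\sum_kd(\mu_k)$. For every arc $I\subset\mathbb T$,*
$$\big|(e^{i\mu_1}\boxtimes\cdots\boxtimes e^{i\mu_N})(I)-e^{i\lambda}(I)\big|\le CD.$$
*The order is optimal as $D\to0$.*

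*Proof.* By complex conjugation we may work with $\nu=e^{-i\mu_1}\boxtimes\cdots\boxtimes e^{-i\mu_N}$. Write $\nu=e^{-i\rho}$, where $\rho$ is carried by $(-\pi,\pi]$.

First assume the hypotheses of Lemma 4.4. For $0<|a|<2\pi$, we have $\arg(1-e^{ia})=\frac a2-\frac\pi2\operatorname{sgn}a$. Apply Lemmas 2.4 and 4.4, and let $z$ tend to a point $x\in(-r,r)$ which is not an atom of $\rho$ or $\lambda$. This gives
$$\left|\frac12\int y\,d\rho(y)+\frac\pi2\int\operatorname{sgn}(x-y)\,d(\rho-\lambda)(y)\right|\le Cv.$$
Subtract the values at two such points, and take limits to reach arbitrary intervals. Together with Chebyshev's inequality for $\lambda$, this yields
$$|\rho(J)-\lambda(J)|\le Cv\ \text{ for all intervals }J\subset(-r,r),\qquad\lambda((-r,r))\ge1-Cv.\tag{4.5}$$

In general we may assume $D\le r^2$. Truncate as in (3.6), and translate the factors so that $\mathbb EX_k'=0$. Truncation changes $\lambda$ by $O(D)$ in Kolmogorov distance.

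To compare the multiplicative convolutions, realize the factors freely in a tracial von Neumann algebra and truncate by functional calculus. The resulting unitary products $U$ and $U'$ differ by an operator of rank at most $4D/r^2$, where rank means the trace of the range projection. For $a\in\mathbb T$, the operators $\Re(aU)$ and $\Re(aU')$ then differ by rank $O(D)$. By the rank inequality for selfadjoint operators, their distribution functions differ by $O(D)$. Every open arc has the form $\{\zeta:\Re(a\zeta)>c\}$, so truncation changes the mass of each arc by $O(D)$.

Thus (4.5) holds for the untruncated measures, with $D$ in place of $v$. In particular, both $\rho$ and $\lambda$ have mass $O(D)$ outside $(-r,r)$. The preimage of an arc meets $(-r,r)$ in at most two intervals, and the inequality follows.

In the two-point example of Theorem 3.5, $\rho$ is now the law of $2\arcsin(\sin a\cos\varphi)$. The discrepancy is again of order $a^2$, which proves optimality. ∎

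We finish with the analogue of Theorem 3.6(1). Write $\arg\nu$ for the image of $\nu$ under the principal argument.

**Corollary 4.6.** *Consider an arbitrary array in $\mathcal M_{\mathbb T}$, a sequence $\beta_n\to\infty$, and a probability measure $\mu$ on $\mathbb R$. Put $\lambda_n=\arg\nu_{n1}^\circ\boxplus\cdots\boxplus\arg\nu_{nk_n}^\circ\boxplus\delta_{\gamma_n}$. The following are equivalent:*

1. *The dilations of $\arg\nu_n$ by $\beta_n$ converge to $\mu$.*
2. *The dilations of $\lambda_n$ by $\beta_n$ converge to $\mu$.*

*Proof.* Under (1) we have $\nu_n\to\delta_1$, so (4.1) gives $\gamma_n\to0$ and $\|\sigma_n\|\to0$. On $[-\pi,\pi]$ we have $x^2+|x-\sin x|\le C(1-\cos x)$, and $\sin x$ has mean zero under each $\arg\nu_{nk}^\circ$. Hence the mean and variance of $\lambda_n$ tend to zero.

Thus either assertion implies $\lambda_n\to\delta_0$. Theorem 4.5 and Lemma 2.3 then give
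$$\Delta(\arg\nu_n,\lambda_n)\le C\sum_kd(\arg\nu_{nk}^\circ)+\lambda_n\big(\mathbb R\setminus(-\pi,\pi]\big)\longrightarrow0.$$
The equivalence follows because $\Delta$ is invariant under dilations. ∎

When the $\beta_n$ are integers, these conditions imply $\nu_n^{\beta_n}\to e^{i\mu}$. We do not obtain a necessary condition for this weaker convergence on $\mathbb T$.
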